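\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\arabic*),nosep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\def\FF{\mathbb{F}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\MM{\mathbb{M}}
\def\TT{\mathbb{T}}
\def\WW{\mathbb{W}}
\def\HH{\mathcal{H}}
\def\GNP{\mathrm{GNP}}
\def\IHP{\mathrm{IHP}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\xx}{\underline x}
\newcommand{\yy}{\underline y}
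\newcommand{\one}{\underline 1}

\begin{document}
\title[Generic low slopes in every characteristic]
{Generic low slopes of toric exponential sums in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be any prime and let $d$ be prime to $p$. We compute all Newton
slopes below one for the exponential sums of a generic polynomial of
degree $d$ in $n$ variables. The same formula holds for every Newton
polytope that a regular fan cuts into products of dilated standard
simplices. It expresses the vertices of the Newton polygon through
return times of multiplication by $p$ on $\RR/\ZZ$. In two variables we
obtain the whole generic Newton polygon, in every layer of the
Artin--Schreier--Witt tower, and prove Ren's conjecture on the improved
Hodge polygon for the isosceles right triangle. For fixed $p$ and
$d\to\infty$, the limiting distribution of the low slopes is purely atomic.
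\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Delta\subset\RR^n$ be an $n$-dimensional lattice polytope with
$0\in\Delta$. Write $\MM(\Delta)$ for the set of lattice points of
$\Cone(\Delta):=\RR_{\ge0}\Delta$. The weight of a point of this cone is
$w(P):=\min\{t\ge0:P\in t\Delta\}$, and $D$ is the least common
denominator of the weights of the lattice points.

Let $f=\sum_{P\in\Delta\cap\ZZ^n}a_P\xx^P$ have coefficients in $\FF_q$,
where $q=p^a$, and let $\chi\colon\ZZ_p\to\overline\QQ_p^\times$ be a
character of order $p^m>1$. With hats denoting Teichm\"uller lifts, put
\begin{gather*}
 S_k^*(f,\chi):=\sum_{\xx\in(\FF_{q^k}^\times)^n}
 \chi\Bigl(\Tr_{\QQ_{q^k}/\QQ_p}\sum_P\widehat a_P\widehat{\xx}^P\Bigr)\\
 \text{and}\quad
 L_f^*(\chi,s):=\exp\Bigl(\sum_{k\ge1}S_k^*(f,\chi)\frac{s^k}k\Bigr).
\end{gather*}
We call $f$ nondegenerate if, for each face $\delta\not\ni0$ of $\Delta$,
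the sum $f_\delta$ of the terms of $f$ on $\delta$ has no critical point
on the torus. In that case $L_f^*(\chi,s)^{(-1)^{n-1}}$ is a polynomial
of degree $p^{n(m-1)}V_\Delta$, where $V_\Delta:=n!\Vol(\Delta)$
\cite{AS89,LWe07}. For $m=1$, its $q$-adic Newton polygon is constant on
a dense open set of coefficients. This is the generic Newton polygon
$\GNP_{L,p}(\Delta)$, and we denote its slopes by
$\alpha_1\le\dots\le\alpha_{V_\Delta}$. It lies above the Hodge polygon,
whose slopes $\beta_1\le\dots\le\beta_{V_\Delta}$ are defined by
\begin{equation}\label{eq:Hodge}
 \sum_iz^{\beta_i}=(1-z)^n\sum_{P\in\MM(\Delta)}z^{w(P)}.
\end{equation}

Ren \cite{Ren26} proved that $\alpha_i=\beta_i+O_\Delta(p^{-1})$ for
large $p$ whenever $\beta_i<1$. Our aim is to find the slopes exactly,
with no lower bound on $p$. We do this for the following polytopes. Put
$\Delta_r:=\conv\{0,e_1,\dots,e_r\}\subset\RR^r$.

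\begin{definition}\label{def:tiled}
A \emph{block} is a product
$d_1\Delta_{n_1}\times\dots\times d_r\Delta_{n_r}$ with positive integers
$d_j$. The polytope $\Delta$ is \emph{tiled} if there is a rational fan
$\Sigma$ with support $\Cone(\Delta)$ such that
\begin{enumerate}
\item $\Sigma$ is regular: its maximal cones are the domains of linearity
of a convex function $\psi$ with integer values on $\MM(\Delta)$;
\item for each maximal cone $\sigma$, the polytope $\Delta\cap\sigma$ is
the image of a block under an element of $\mathrm{GL}_n(\ZZ)$.
\end{enumerate}
\end{definition}

The simplex $d\Delta_n$, which belongs to the polynomials of degree $d$
in $n$ variables, is tiled. So are all lattice boxes containing the
origin and all dilations of smooth Fano polytopes. For a tiled polytope,
$D$ is the least common multiple of the integers $d_j$ that occur.

For an irrational number $\lambda$, put
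\begin{equation}\label{eq:Y}
 Y_\lambda(t):=\frac{p-1}p\sum_{j\ge0}\frac{\lfloor t+j\lambda\rfloor}{p^j},
 \quad c_\lambda:=Y_\lambda(0)
 \quad\text{and}\quad
 J_\lambda:=\Bigl[c_\lambda,c_\lambda+\frac1p\Bigr].
\end{equation}
If $0<\lambda<p-1$, then $J_\lambda\subset(0,1)$, and for
$0\le\xi<c_\lambda$ we define
\[
 b_\lambda(\xi):=\min\{b\ge1:p^b\xi\notin J_\lambda+\ZZ\}
 \quad\text{and}\quad
 K_\lambda(\xi):=\bigl\lceil p^{b_\lambda(\xi)}\xi-c_\lambda\bigr\rceil .
\]
The return time $b_\lambda(\xi)$ is finite when $\xi$ is rational
(Lemma~\ref{lem:staircase}). Put
$\TT_\lambda:=\{P\in\MM(\Delta):w(P)<c_\lambda\}$. For $P\in\TT_\lambda$
we write $b_\lambda(P)$ and $K_\lambda(P)$ for the values at $\xi=w(P)$.
Define the Hasse determinant
\[
 \HH_\lambda(f):=\det\Bigl(
 \bigl[\xx^{\,p^{b_\lambda(P)}P-Q}\bigr]f^{K_\lambda(P)}
 \Bigr)_{P,Q\in\TT_\lambda},
\]
and let $\mathrm s_p(K)$ be the sum of the digits of $K$ in base $p$.

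\begin{theorem}\label{thm:main}
Let $\Delta$ be tiled and let $p$ be any prime not dividing $D$. For
every irrational $\lambda\in(0,p-1)$, the number and the sum of the
slopes of $\GNP_{L,p}(\Delta)$ that are less than $\lambda/(p-1)$ are
\begin{equation}\label{eq:vertex}
 \sum_{P\in\TT_\lambda}b_\lambda(P)
 \quad\text{and}\quad
 \frac1{p-1}\sum_{P\in\TT_\lambda}\mathrm s_p\bigl(K_\lambda(P)\bigr).
\end{equation}
The determinants $\HH_\lambda$ form a finite set of nonzero polynomials
over $\FF_p$. The slopes below one of a nondegenerate $f$ are the generic
ones if and only if $\HH_\lambda(f)\ne0$ for all these $\lambda$.
\end{theorem}

For a generic polynomial of degree $d$, summed over $\mathbb A^n$ rather
than over the torus, it follows that the number of slopes less than
$\lambda/(p-1)$ is
\begin{equation}\label{eq:Deligne}
 \sum_{0<j<dc_\lambda}\binom{j-1}{n-1}\,b_\lambda(j/d).
\end{equation}

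In at most two variables we obtain all slopes for all characters. The
function $Y_\lambda$ is strictly increasing. Put $u^+:=\max(u,0)$,
\[
 \phi_\lambda(\xi):=\min\{t:Y_\lambda(t)\ge\xi\}
 \quad\text{and}\quad
 \kappa_\lambda(\xi):=\phi_\lambda(p\xi)-\phi_\lambda(\xi).
\]

\begin{theorem}\label{thm:two}
Let $n\le2$, let $\Delta$ be tiled with
$\Cone(\Delta)=\RR_{\ge0}^r\times\RR^{n-r}$ for some $r$, and let
$p\nmid D$. Let $f$ be nondegenerate with $\HH_\lambda(f)\ne0$ for all
irrational $\lambda\in(0,p-1)$.
\begin{enumerate}
\item For $m=1$, the Newton polygon of $f$ is $\GNP_{L,p}(\Delta)$. Its
slopes are determined by the identities
\[
 \sum_i\bigl(\lambda-(p-1)\alpha_i\bigr)^+
 =\sum_i\bigl(\lambda-\kappa_\lambda(\beta_i)\bigr)^+
 \qquad(\lambda\in\RR\setminus\QQ).
\]
\item For $\chi$ of order $p^m$, the $q$-adic slopes of
$L_f^*(\chi,s)^{(-1)^{n-1}}$ are
\[
 \frac{\alpha_i+j_1+\dots+j_n}{p^{m-1}}
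 \qquad(1\le i\le V_\Delta,\ 0\le j_1,\dots,j_n<p^{m-1}).
\]
\item If $\Delta=d\Delta_2$, then for every $\chi$ the normalized Newton
polygon of the characteristic series of $f$ is the improved Hodge polygon
$\IHP(\Delta)$ of \cite{Ren17a}.
\end{enumerate}
\end{theorem}

The Hodge slopes of $d\Delta$ have a limiting density as $d\to\infty$.
For a fixed prime, the generic Newton slopes behave in the opposite way.

\begin{corollary}\label{cor:atomic}
Let $\Delta$ be tiled, let $p\nmid D$ and let $\lambda\in(0,p-1)$ be
irrational. Let $N_d(\lambda)$ be the number of slopes of
$\GNP_{L,p}(d\Delta)$ less than $\lambda/(p-1)$. As $d\to\infty$ through
integers prime to $p$,
\[
 \frac{N_d(\lambda)}{d^n}\longrightarrow
 \Phi(\lambda):=n\Vol(\Delta)\int_0^{c_\lambda}b_\lambda(\xi)\,\xi^{n-1}d\xi .
\]
The measure $d\Phi$ is purely atomic and is carried by the rational numbers.
\end{corollary}

These results have two limitations. For $n\ge3$ we do not determine the
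slopes between $1$ and $n-1$. Also, unlike the estimate of \cite{Ren26},
formula \eqref{eq:vertex} needs a hypothesis on $\Delta$; see
Example~\ref{ex:fail}. The lower bound and the criterion for equality in
Propositions~\ref{prop:bound} and~\ref{prop:criterion} hold for every
polytope.

Adolphson and Sperber proved the Hodge bound \cite{AS89}, and Wan showed
that it is attained generically for large $p$ in a suitable residue class
\cite{Wan93,Wan04}. The limit $p\to\infty$ is studied in
\cite{Zhu03,Zhu12,Ren26}. For polynomials of degree $d$ in one variable,
Zhu computed the generic polygon for large $p$ \cite{Zhu03}, and Blache
and F\'erard did so for $p\ge3d$ \cite{BF07}. In small characteristic,
Scholten and Zhu found the first slope for $p=2$ \cite{SZ02}, and Blache
obtained first slopes and first vertices from the $p$-density
\cite{Bla09,Bla15}. Blache recently treated multiplicative character sums
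on the line for all $p$, and noted that the additive problem remained
open \cite{Bla26}.

In several variables, Zhu studied rectangles for large $p$ \cite{Zhu16},
and Liu and Niu placed a further polygon between the Hodge polygon and
the generic polygon of $d\Delta_n$ \cite{LN19}. Ren introduced improved
Hodge polygons for triangles and parallelotopes \cite{Ren17a,Ren17b}, with
the aim of extending the slope stability theorem of Davis, Wan and Xiao
\cite{DWX16}. He conjectured that the improved Hodge polygon of a triangle
is the generic Newton polygon. For $d\Delta_2$ he proved that the two meet
at infinitely many points, provided that $d\ge24(2p_0^2+p_0)$, where $p_0$
is the residue of $p$ modulo $d$ \cite{Ren17a}. Theorem~\ref{thm:two}(3)
proves the conjecture for this triangle and every $p\nmid d$.

The usual Hodge bound comes from rescaling Dwork's matrix by the weights
$w(P)$. We rescale it by $\phi_\lambda(w(P))$ instead, using a different
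function for each $\lambda$. The function $\phi_\lambda$ is the devil's
staircase attached to the Sturmian orbits of multiplication by $p$; see
\cite{BS94} for $p=2$. Below slope one, the resulting bound is attained
exactly when $\HH_\lambda(f)\ne0$.

To show that $\HH_\lambda\ne0$, we degenerate along the fan to a single
block and specialize $f$ to a product of polynomials in one variable. In
one variable, differentiation with respect to the coefficients turns a
linear relation among the rows into a relation whose coefficients are
$p$th powers. Such a relation can be shortened by one digit at a time.

\section{Preliminaries and Dwork's trace formula}

We omit the index $\lambda$ when it is fixed.

\subsection{A devil's staircase}

\begin{lemma}\label{lem:staircase}
Let $\lambda$ be irrational.
\begin{enumerate}
\item The function $\phi$ is continuous and nondecreasing, and
$\phi(\xi+1)=\phi(\xi)+1$. We have $\phi^{-1}(t)=[Y(t-),Y(t)]$. In
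particular, $\phi^{-1}(0)=[c-1+1/p,c]$, and $0<\phi(\xi)<1$ exactly on
the interior of $J$. The fibres over $\lambda+\ZZ$ are single points.
\item We have $\kappa<\lambda$ to the left of $J$, $\kappa=\lambda$ on
$J$ and $\kappa>\lambda$ to the right of $J$.
\item The number $c$ is irrational. If $\xi$ is rational, then
$p^b\xi\notin J+\ZZ$ for some $b\ge1$.
\item If $k=\lfloor\lambda\rfloor$, then
$J\subset\bigl(\frac k{p-1},\frac{k+1}{p-1}\bigr)$.
\item We have $\kappa_\lambda(\xi+1)=\kappa_\lambda(\xi)+p-1$,
$\kappa_{\lambda+p-1}=\kappa_\lambda$ and
$\kappa_{-\lambda}(-\xi)=-\kappa_\lambda(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $Y$ is right continuous and satisfies $Y(t+1)=Y(t)+1$.
Its jumps occur on the dense set $\ZZ-\ZZ_{\ge0}\lambda$, so it is
strictly increasing. The jump at $0$ is $1-1/p$, and there is none on
$\lambda+\ZZ$.

(2) Separating the term $j=0$ in \eqref{eq:Y} gives
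\begin{equation}\label{eq:functional}
 pY(t)=(p-1)\lfloor t\rfloor+Y(t+\lambda).
\end{equation}
Let $t=\phi(\xi)$. If $t\notin\ZZ$, then \eqref{eq:functional} and its
left limit give $\kappa(\xi)=\lambda+(p-1)\lfloor t\rfloor$, as required.
If $t\in\ZZ$, multiplication by $p$ maps $\phi^{-1}(t)$ onto
$Y(t+\lambda)+(p-1)[t-1,t]$. Therefore
\[
 (p-1)(t-1)\le\kappa(\xi)-\lambda\le(p-1)t .
\]
By the last assertion of (1), the two equalities hold exactly at the two
endpoints of $\phi^{-1}(t)$. The right endpoint for $t=0$ and the left
endpoint for $t=1$ are the endpoints of $J$. This proves (2).

(3) Suppose that $p^j\xi\in J+\ZZ$ for all $j\ge1$. By (2),
$\phi(p^{j+1}\xi)\equiv\phi(p^j\xi)+\lambda\pmod\ZZ$. Thus the orbit of
$\xi$ in $\RR/\ZZ$ is infinite, and $\xi$ is irrational. This applies to
$\xi=c$, because (1), (2) and induction give
$\phi(p^jc)\equiv j\lambda\not\equiv0\pmod\ZZ$.

(4) Insert $jk\le\lfloor j\lambda\rfloor\le j(k+1)-1$ for $j\ge1$ in the
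definition of $c$. Both inequalities are strict for large $j$.

(5) The first identity follows from (1). The others follow from
$Y_{\lambda+p-1}=Y_\lambda+1$ and from $Y_{-\lambda}(1-t)=-Y_\lambda(t)$,
which holds outside a countable set.
\end{proof}

\begin{notation}\label{not:word}
A \emph{word} of length $b\ge0$ is a pair $\omega=(b,K)$ of integers with
$0\le K<p^b$. Its \emph{proper tails} are the words $(i,K\bmod p^i)$ with
$0\le i<b$. For $0<\theta<1$ and $0\le i\le b$, put
\[
 \theta_i(\omega):=\frac{(K\bmod p^i)+\theta}{p^i}.
\]
\end{notation}

\begin{lemma}\label{lem:itinerary}
Let $0<\lambda<p-1$, let $\xi\in[0,c)$ be rational, and put $b:=b(\xi)$
and $K:=K(\xi)$. Define integers $k_j$ and numbers $t_j\in[0,1)$ by
\[
 k_1+t_1=\phi(p\xi)\quad\text{and}\quad
 k_{j+1}+t_{j+1}=t_j+\lambda\qquad(1\le j<b).
\]
Put $\xi_0:=\xi$ and $\xi_j:=p\xi_{j-1}-k_j$.
\begin{enumerate}
\item We have $\phi(\xi_j)=t_j$ for $1\le j\le b$, and $t_j=0$ exactly
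for $j=b$.
\item We have $0\le k_j<p$ and $K=\sum_jk_jp^{b-j}$. Moreover,
$\lambda-\kappa(\xi)=b\lambda-\mathrm s_p(K)$.
\item Put $\omega=\omega(\xi):=(b,K)$ and $\theta:=c$. Then
\[
 \theta_{b-j}(\omega)=Y(t_j)\ge c\quad(1\le j\le b)
 \quad\text{and}\quad \xi\le\theta_b(\omega)<c .
\]
Every rational $\xi'\in[\xi,\theta_b(\omega)]$ satisfies $\omega(\xi')=\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The endpoints of $J$ are irrational. Hence a rational number lies in
$J+\ZZ$ if and only if its image under $\phi$ is not an integer. Clearly
$\phi(\xi_1)=t_1$. If $\phi(\xi_j)=t_j$ and $j<b$, then $\xi_j\in J$, so
$\phi(p\xi_j)=t_j+\lambda$ and $\phi(\xi_{j+1})=t_{j+1}$. The assertion
about $t_j=0$ is now the definition of $b$.

(2) Since $J\subset(0,1)$, the function $\phi$ vanishes on $[0,c]$. Thus
$0\le\phi(p\xi)=\kappa(\xi)<\lambda$, and the bounds on $k_j$ follow. From
$\phi(\xi_b)=0$ we get $c-1<\xi_b\le c$, which gives the formula for $K$.
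Adding the defining equations gives
$\sum_jk_j=\kappa(\xi)+(b-1)\lambda$.

(3) We have $Y(t_b)=c$, and $pY(t_j)=k_{j+1}+Y(t_{j+1})$ by
\eqref{eq:functional}. This proves the first formula. It also gives
$p\theta_b(\omega)=Y(\phi(p\xi))$, which is at least $p\xi$ and less than
$Y(\lambda)=pc$. Finally, $\phi(p\xi')=\phi(p\xi)$, and by (1) and (2)
this number determines the word.
\end{proof}

\subsection{Dwork's trace formula}

In this subsection $\Delta$ and $p$ are arbitrary. The characteristic
series of $f$ is
\begin{equation}\label{eq:C-L}
 C_f^*(\chi,s):=\prod_{j_1,\dots,j_n\ge0}
 L_f^*\bigl(\chi,q^{j_1+\dots+j_n}s\bigr)^{(-1)^{n-1}} .
\end{equation}
Let $E$ be the Artin--Hasse exponential, define $\pi$ by $E(\pi)=\chi(1)$,
and normalize the valuation by $v(\pi)=1$. Thus $v(p)=p^{m-1}(p-1)$.
Expand formally
\[
 \prod_RE(\pi\widehat a_R\xx^R)=\sum_{k\ge0}\ \sum_{U\in k\Delta}e_{U,k}\,\pi^k\xx^U .
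\]
The coefficients $e_{U,k}\in\ZZ_q$ do not depend on $\chi$, and
$e_{U,k}$ reduces to $[\xx^U]f^k/k!$ when $k<p$. For
$P,Q\in\MM(\Delta)$, put $N_{P,Q}:=\sum_ke_{pP-Q,k}\pi^k$. Let $N^{(j)}$
be obtained by applying the $j$th power of Frobenius to the $e_{U,k}$.
By Dwork's trace formula \cite[Sections~4 and~5]{LW09}, $C_f^*(\chi,s)$
is entire and
\begin{equation}\label{eq:trace}
 C_f^*(\chi,s)=\det\bigl(1-sN^{(a-1)}\cdots N^{(1)}N^{(0)}\bigr).
\end{equation}

Let $a\gamma_1\le a\gamma_2\le\cdots$ be the valuations of its reciprocal
zeros. The rational numbers $\gamma_i$ are the slopes of its
\emph{normalized} Newton polygon. For irrational $\lambda$, put
\[
 G_{f,\chi}(\lambda):=\sum_i(\lambda-\gamma_i)^+
 \quad\text{and}\quad
 G_\Delta(\lambda):=\sum_{P\in\MM(\Delta)}\bigl(\lambda-\kappa_\lambda(w(P))\bigr)^+ .
\]

\begin{proposition}\label{prop:bound}
For every irrational $\lambda$ we have
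$G_{f,\chi}(\lambda)\le G_\Delta(\lambda)$. If equality holds for one
$\chi$, then it holds for all $\chi$.
\end{proposition}

\begin{proof}
Work in a complete algebraically closed field with value group $\RR$, and
extend $k\mapsto\pi^k$ to a homomorphism $t\mapsto\pi^t$ with $v(\pi^t)=t$.
If $pP-Q\in k\Delta$, then $pw(P)\le k+w(Q)$, and hence
\begin{equation}\label{eq:entry}
 k+\phi(w(Q))-\phi(pw(P))\ge0 .
\end{equation}
Let $\mathcal D$ be the matrix indexed by $(\ZZ/a\ZZ)\times\MM(\Delta)$
with
\[
 \mathcal D_{(j+1,P),(j,Q)}:=\pi^{\phi(w(Q))-\phi(w(P))}N^{(j)}_{P,Q}
\]
and all other entries zero. By \eqref{eq:entry}, the row $(j,P)$ has
valuation at least $\kappa(w(P))$, which tends to infinity with $w(P)$.
Diagonal conjugation preserves principal minors, so \eqref{eq:trace} gives
$\det(1-s\mathcal D)=C_f^*(\chi,s^a)$.

Multiply the row $(j,P)$ of $1-\pi^{-\lambda}\mathcal D$ by
$\pi^{(\lambda-\kappa(w(P)))^+}$. This changes finitely many rows and
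produces an integral matrix $A$. Since no $\gamma_i$ equals $\lambda$,
\[
 0\le v(\det A)=aG_\Delta(\lambda)-aG_{f,\chi}(\lambda).
\]
All but finitely many rows of the reduction $\overline A$ are rows of the
identity matrix, and equality holds if and only if $\det\overline A\ne0$.
In $A$, the conjugates of $e_{pP-Q,k}$ are multiplied by $\pi$ to the power
\begin{equation}\label{eq:exponent}
 k+\phi(w(Q))-\phi(pw(P))+\bigl(\kappa(w(P))-\lambda\bigr)^+ .
\end{equation}
These exponents are nonnegative and independent of $\chi$. Therefore
$\overline A$ is independent of $\chi$.
\end{proof}

\begin{proposition}\label{prop:criterion}
For irrational $\lambda\in(0,p-1)$, the following are equivalent.
\begin{enumerate}
\item $G_{f,\chi}(\lambda)=G_\Delta(\lambda)$.
\item The number of slopes $\gamma_i<\lambda$ is $\sum_{P\in\TT}b(P)$,
and their sum is $\sum_{P\in\TT}\mathrm s_p(K(P))$.
\item $\HH_\lambda(f)\ne0$.
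\end{enumerate}
\end{proposition}

\begin{proof}
Lemmas~\ref{lem:staircase}(2) and~\ref{lem:itinerary}(2) give
\[
 G_\Delta(\lambda)=\sum_{P\in\TT}\bigl(b(P)\lambda-\mathrm s_p(K(P))\bigr).
\]
As $1$ and $\lambda$ are linearly independent over $\QQ$, (1) and (2) are
equivalent.

It remains to compute $\det\overline A$. Put $\WW:=\{P:w(P)\in J\}$. The
rows of $\overline A$ with $P\notin\TT\cup\WW$ are rows of the identity,
so we may delete them together with the corresponding columns. On
$\TT\cup\WW$ we have $0\le\phi(w(P))<1$, with value zero exactly on $\TT$,
and $0\le\phi(pw(P))<p$. For $P,Q\in\TT\cup\WW$, put
\[
 B_{P,Q}:=\begin{cases}
 [\xx^{pP-Q}]f^k/k!&\text{if }k:=\phi(pw(P))-\phi(w(Q))\text{ is an integer},\\
 0&\text{otherwise}.\end{cases}
\]
Let $\mathcal B$ have entry $(B_{P,Q})^{p^j}$ in position
$((j+1,P),(j,Q))$ and zero elsewhere. By \eqref{eq:exponent}, the
remaining part of $\overline A$ is
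\[
 \begin{pmatrix}-\mathcal B_{\TT\TT}&-\mathcal B_{\TT\WW}\\
 -\mathcal B_{\WW\TT}&1-\mathcal B_{\WW\WW}\end{pmatrix}.
\]
If $P\in\WW$ and $B_{P,Q}\ne0$, then
$\phi(w(Q))\equiv\phi(w(P))+\lambda\pmod\ZZ$. Since $\lambda$ is
irrational, $\mathcal B_{\WW\WW}$ is nilpotent. Up to sign,
$\det\overline A$ is therefore the determinant of
\begin{equation}\label{eq:Schur}
 \mathcal B_{\TT\TT}+\sum_{i\ge0}
 \mathcal B_{\TT\WW}\mathcal B_{\WW\WW}^{\,i}\mathcal B_{\WW\TT}.
\end{equation}

Fix $P,Q\in\TT$ and use the notation of Lemma~\ref{lem:itinerary} for
$\xi=w(P)$. The entries of \eqref{eq:Schur} are sums over paths
$P=P_0,P_1,\dots$ that stop on their first return to $\TT$. A path with
nonzero contribution satisfies
\begin{equation}\label{eq:path}
 \phi(w(P_i))=t_i\qquad(i\ge1).
\end{equation}
It therefore has length $b$, and its $i$th step contributes a Frobenius
power of $[\xx^{pP_{i-1}-P_i}]f^{k_i}/k_i!$. On the other hand,
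\begin{equation}\label{eq:expand}
 [\xx^{p^bP-Q}]f^K=\sum\prod_{i=1}^b
 \bigl([\xx^{pP_{i-1}-P_i}]f^{k_i}\bigr)^{p^{b-i}},
\end{equation}
where the sum is over all sequences $P=P_0,\dots,P_b=Q$ in $\ZZ^n$ with
$pP_{i-1}-P_i\in k_i\Delta$. We check that every such sequence satisfies
\eqref{eq:path}. Descending from $P_b=Q$, we see that all $P_i$ lie in the
cone and that $pw(P_{i-1})\le k_i+w(P_i)$. Starting from $w(P_0)=\xi_0$,
these inequalities give $w(P_i)\ge\xi_i$. Starting from $w(P_b)<c$, they
give $w(P_i)\le\theta_{b-i}(\omega)=Y(t_i)$. Since $\phi$ takes the value
$t_i$ at both bounds, \eqref{eq:path} follows.

Thus the row $(j+b,P)$ of \eqref{eq:Schur} is supported in the columns
$(j,Q)$, and its entries are the $p^j$th powers of \eqref{eq:expand},
divided by the unit $\prod_ik_i!$. After permuting the rows, we find that
$\det\overline A$ is a nonzero constant times
$\prod_{j=0}^{a-1}\HH_\lambda(f)^{p^j}$.
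\end{proof}

\subsection{A regular subdivision}

Now let $\Delta$ be tiled by $\Sigma$. For every nonzero cone
$\sigma\in\Sigma$, the polytope $\Delta\cap\sigma$ is a block in suitable
coordinates on the lattice $\ZZ^n\cap\RR\sigma$. Let $f_\sigma$ be the sum
of the terms of $f$ in $\sigma$. In the matrix defining
$\HH_\lambda(f_\sigma)$, keep the rows and columns indexed by points of the
relative interior of $\sigma$, and call the resulting determinant
$\HH^\circ_{\lambda,\sigma}$.

The next lemma is a decomposition in the sense of Wan \cite{Wan93,Wan04}.
We use the convex function as in \cite[Lemma~2.7]{Ren26}.

\begin{lemma}\label{lem:fan}
If the polynomial $\HH^\circ_{\lambda,\sigma}$ is nonzero for each nonzero
$\sigma\in\Sigma$, then $\HH_\lambda$ is nonzero.
\end{lemma}

\begin{proof}
Let $\sigma_P$ be the smallest cone containing $P$, and suppose that a
positive multiple $X$ of $P$ is a sum of points $X_i\in\Cone(\Delta)$.
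Choose a maximal cone $\sigma\ni P$. The linear form $\psi|_\sigma$ is at
most $\psi$, with equality only on $\sigma$, and $\sigma_P$ is a face of
$\sigma$. Hence $\psi(X)\le\sum_i\psi(X_i)$, with equality if and only if
all $X_i$ lie in $\sigma_P$.

Replace $a_R$ by $\varepsilon^{\psi(R)}a_R$ for a new variable
$\varepsilon$. Multiply row $P$ by $\varepsilon^{-p^{b(P)}\psi(P)}$ and
column $Q$ by $\varepsilon^{\psi(Q)}$. A term arising from
$p^{b(P)}P=Q+R_1+\dots+R_{K(P)}$ acquires a nonnegative power of
$\varepsilon$. It survives at $\varepsilon=0$ exactly when $Q$ and all
$R_i$ lie in $\sigma_P$. The matrix at $\varepsilon=0$ is thus block
triangular with determinant $\prod_\sigma\HH^\circ_{\lambda,\sigma}$. The
zero cone contributes $1$, since $b(0)=1$ and $K(0)=0$.
\end{proof}

\begin{lemma}\label{lem:nondeg}
If $p\nmid D$, then a generic $f$ over $\overline\FF_p$ is nondegenerate.
\end{lemma}

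\begin{proof}
Let $\delta\not\ni0$ be a face of dimension $r-1$. For some maximal cone
$\sigma$, the set $\delta\cap\sigma$ is an $(r-1)$-dimensional face of the
block $\Delta\cap\sigma$. Take a vertex of this face and its $r-1$
neighbours in the face. After we divide the coordinates by the $d_j$, the
edge vectors become part of a lattice basis, and some integral linear
form equals $1$ on the face. So these $r$ lattice points of $\delta$ are
linearly independent modulo $p$.

Regard $f_\delta$ as a function on the $r$-dimensional torus with
character group $\ZZ^n\cap\RR\delta$. Being critical at a given point
imposes $r$ independent linear conditions on $f_\delta$. Therefore the
variety of pairs $(f_\delta,\text{critical point})$ has the dimension of
the space of coefficients. By quasi-homogeneity, a nonempty critical
locus has positive dimension. Hence the generic critical locus is empty.
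\end{proof}

\section{Products of polynomials in one variable}

\subsection{A descent on digits}

Let $p\nmid d$. Let $g=\sum_{j=0}^dg_jx^j$ have indeterminate coefficients,
and put $F:=\FF_p(g_0,\dots,g_d)$. For a word $\omega=(b,K)$ and an integer
$u\ge1$, define a linear form on $F[x]$ by
\[
 \ell_{\omega,u}(h):=\bigl[x^{p^bu-1}\bigr]\,hg^K .
\]
We write $F[x]_{<M}$ for the polynomials of degree less than $M$. The
following lemma plays the role of a Wronskian criterion.

\begin{lemma}\label{lem:Wronskian}
Let $r\le M<d$, and let $\ell_i=\ell_{\omega_i,u_i}$ for $1\le i\le r$,
where the words $\omega_i=(b_i,K_i)$ have positive length. If the
restrictions of the $\ell_i$ to $F[x]_{<M}$ are linearly dependent over
$F$, then they are linearly dependent over $F^p$.
\end{lemma}

\begin{proof}
Let $\Gamma\subset F^r$ be the space of relations. The restrictions have
rank less than $M$, so they all vanish at some nonzero
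$h_0\in F[x]_{<M}$. Put $\partial_j:=\partial/\partial g_j$. We show that
$\partial_j\Gamma\subset\Gamma$.

Let $(\rho_i)\in\Gamma$, and define an $F$-linear form
\[
 \mu(h):=\sum_{i:K_i>0}\rho_iK_i\bigl[x^{p^{b_i}u_i-1}\bigr]\,hg^{K_i-1}.
\]
For $h\in F[x]_{<M}$, apply $\partial_j$ to $\sum_i\rho_i\ell_i(h)=0$.
Since $\partial_jh$ also lies in $F[x]_{<M}$, we get
\begin{equation}\label{eq:derivative}
 \sum_i(\partial_j\rho_i)\,\ell_i(h)+\mu(x^jh)=0\qquad(0\le j\le d).
\end{equation}
Taking $h=h_0$ shows that $\mu(h_0A)=0$ whenever $\deg A\le d$.

Let primes denote derivatives in $x$. As $b_i\ge1$, the coefficient of
$x^{p^{b_i}u_i-1}$ in $(Bg^{K_i})'$ is zero for every polynomial $B$.
Hence $\mu(g'B)=-\sum_i\rho_i\ell_i(B')=0$ whenever $\deg B\le M$.

The polynomial $g'$ has degree $d-1\ge1$ in $x$. It is monic of degree one
in $g_1$, so it is irreducible in $F[x]$ by Gauss's lemma. Since
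$\deg h_0<d-1$, it is prime to $h_0$. Every polynomial of degree less than
$M+d$ can therefore be written as $h_0A+g'B$ with $\deg A\le d-2$ and
$\deg B\le M$. Thus $\mu$ vanishes on $F[x]_{<M+d}$, and
\eqref{eq:derivative} gives $(\partial_j\rho_i)\in\Gamma$.

Choose a nonzero element of $\Gamma$ with minimal support, scaled so that
one coordinate is $1$. Its derivatives lie in $\Gamma$ and have smaller
support, so they vanish. Its coordinates therefore lie in $F^p$.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $0<\theta<1$. Let $(\omega_i,u_i)$, for $1\le i\le r$, be distinct
pairs, with $\omega_i$ of length $b_i$. Suppose that
\begin{enumerate}
\item no $\omega_i$ is a proper tail of any $\omega_{i'}$;
\item $r\le d\,\theta_j(\omega_i)$ for all $i$ and $0\le j<b_i$;
\item $1\le u_i\le d\,\theta_{b_i}(\omega_i)$ for all $i$.
\end{enumerate}
Then the forms $\ell_{\omega_i,u_i}$ are linearly independent on
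$F[x]_{<M}$, where $M:=\lfloor d\theta\rfloor$.
\end{lemma}

\begin{proof}
We use induction on the largest length. If one word has length zero, then
all do by (1). In that case the forms are distinct coordinate functions
on $F[x]_{<M}$ by (3).

Otherwise $r\le M<d$ by (2). By Lemma~\ref{lem:Wronskian}, it suffices to
show that every relation $\sum_i\rho_i^p\ell_{\omega_i,u_i}=0$ is trivial.
Write $\omega_i=(b_i,pK_i'+\epsilon_i)$ with $0\le\epsilon_i<p$, and put
$\omega_i':=(b_i-1,K_i')$. Expanding $g^{\epsilon_i}(g^{K'_i})^p$ and
evaluating the relation at $x^{\nu-1}$ gives, for $1\le\nu\le M$,
\[
 \sum_{k=0}^{p-1}\sum_{y\ge1}\bigl([x^{py-\nu}]g^k\bigr)\,Z_{k,y}^{\,p}=0,
 \quad\text{where}\quad
 Z_{k,y}:=\sum_{i:\epsilon_i=k}\rho_i\,\ell_{\omega_i',u_i}(x^{y-1}).
\]
For $0\le k<p$ and $0\le e\le kd$, the polynomials $[x^e]g^k$ are nonzero.
No two of them share a monomial in the $g_j$, and all exponents in these
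monomials are less than $p$. They are therefore linearly independent over
$F^p$. If $1\le y\le(kd+M)/p$, then $\nu:=\min(M,py)$ satisfies
$0\le py-\nu\le kd$. We conclude that $Z_{k,y}=0$ for all such $y$.

Fix $k$ and put $\theta':=(k+\theta)/p$, so that
$M':=\lfloor d\theta'\rfloor=\lfloor(kd+M)/p\rfloor$. We have shown that
$\sum_{\epsilon_i=k}\rho_i\ell_{\omega_i',u_i}$ vanishes on $F[x]_{<M'}$.
Since $\theta'_j(\omega_i')=\theta_{j+1}(\omega_i)$, the pairs
$(\omega_i',u_i)$ with $\epsilon_i=k$ satisfy the hypotheses for $\theta'$.
By induction, all $\rho_i$ vanish.
\end{proof}

For the rest of this section, fix an irrational $\lambda\in(0,p-1)$. For
rational $\xi\in(0,c)$, abbreviate $\ell_{\omega(\xi),u}$ to $\ell_{\xi,u}$.

\begin{proposition}\label{prop:basis}
Put $M:=\lfloor dc\rfloor$. For each $1\le u\le M$, choose a rational number
$\xi(u)$ with $u/d\le\xi(u)<c$. Then the forms $\ell_{\xi(u),u}$ are a basis
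of the dual of $F[x]_{<M}$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:descent} with $\theta=c$ and $r=M$. Conditions (2)
and (3) follow from Lemma~\ref{lem:itinerary}(3). By the same lemma,
$(K+c)/p^b$ is less than $c$ when $(b,K)$ is one of our words, and at
least $c$ when $(b,K)$ is a proper tail of one. This gives (1).
\end{proof}

\subsection{Boxes and blocks}

For a block, write $\HH^\circ_\lambda$ for the determinant attached to the
whole orthant. Its rows and columns are indexed by the points of
$\TT_\lambda$ with positive coordinates.

\begin{proposition}\label{prop:box}
Let $\Delta=\prod_{i=1}^n[0,d_i]$ with $p\nmid d_1\cdots d_n$. For each $i$,
let $g^{(i)}$ be a polynomial of degree $d_i$, over a common field $F$,
whose coefficients are algebraically independent over $\FF_p$. The
$g^{(i)}$ need not be distinct. Then
$\HH^\circ_\lambda\bigl(\prod_ig^{(i)}(x_i)\bigr)\ne0$.
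\end{proposition}

\begin{proof}
Put $M_i:=\lfloor d_ic\rfloor$, and let $\ell^{(i)}_{\xi,u}$ be the forms
attached to $g^{(i)}$. The index set is $\prod_i\{1,\dots,M_i\}$. The row
indexed by $P=(u_1,\dots,u_n)$ is the linear form
$\bigotimes_i\ell^{(i)}_{w(P),u_i}$ on $\bigotimes_iF[x_i]_{<M_i}$. By
Proposition~\ref{prop:basis}, the forms
$\varepsilon^{(i)}_u:=\ell^{(i)}_{u/d_i,u}$ are a basis of the dual of the
$i$th factor.

Fix $P$ and put $\xi:=w(P)=\max_iu_i/d_i$. If $u_i/d_i=\xi$, put
$\eta_i:=\varepsilon^{(i)}_{u_i}=\ell^{(i)}_{\xi,u_i}$. If $u_i/d_i<\xi$,
Proposition~\ref{prop:basis} shows that
\[
 \ell^{(i)}_{\xi,1},\dots,\ell^{(i)}_{\xi,u_i},\
 \varepsilon^{(i)}_{u_i+1},\dots,\varepsilon^{(i)}_{M_i}
\]
is also a basis. So some combination $\eta_i$ of its first $u_i$ members
equals $\varepsilon^{(i)}_{u_i}$ plus a combination of the
$\varepsilon^{(i)}_u$ with $u>u_i$.

Decreasing only coordinates with $u_i/d_i<\xi$ does not change the weight
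of $P$. Hence $\eta_P:=\bigotimes_i\eta_i$ lies in the span of the rows.
With respect to the basis $\bigotimes_i\varepsilon^{(i)}_{u_i}$ and the
coordinatewise order, the forms $\eta_P$ are unitriangular. The rows
therefore span the whole dual space.
\end{proof}

We pass from boxes to simplices by elementary symmetric functions. The
same substitution gives the exterior power structure of twisted de Rham
cohomology in \cite{IK96}.

\begin{proposition}\label{prop:block}
If $\Delta=\prod_jd_j\Delta_{n_j}$ and $p\nmid\prod_jd_j$, then the
polynomial $\HH^\circ_\lambda$ is nonzero.
\end{proposition}

\begin{proof}
We first describe the kernel of the matrix, for any block and any $f$ over
a field $F$ of characteristic $p$. Put $\one:=(1,\dots,1)$, and let
\[
 \mathcal C\Bigl(\sum_Uh_U\yy^U\Bigr):=\sum_Uh_{pU+(p-1)\one}\,\yy^U
\]
be the $F$-linear Cartier operator. Let $\hgt(h)$ be the maximum of
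$w(U+\one)$ over the monomials of $h$, with $\hgt(0):=-\infty$. The entry
in position $(P,Q)$ is the coefficient of $\yy^{P-\one}$ in
$\mathcal C^{b(P)}(\yy^{Q-\one}f^{K(P)})$. We claim that the kernel
consists of the polynomials $h$ with
\begin{equation}\label{eq:kernel}
 \hgt(h)<c\quad\text{and}\quad
 \hgt\bigl(\mathcal C^{b(\xi)}(hf^{K(\xi)})\bigr)<\xi
 \quad\text{for all }\xi\in\QQ\cap(0,c).
\end{equation}
Taking $\xi=w(P)$ shows that such an $h$ is in the kernel. Conversely, let
$h$ be in the kernel and let $(b,K)=\omega(\xi)$. The polynomial
$\mathcal C^b(hf^K)$ has height at most $(K+c)/p^b$. By
Lemma~\ref{lem:itinerary}(3), each $P$ with $\xi\le w(P)\le(K+c)/p^b$ lies
in $\TT$ and has word $(b,K)$. So the coefficient of $\yy^{P-\one}$
vanishes for all these $P$, which proves the claim.

Introduce variables $x_{j,1},\dots,x_{j,n_j}$, and substitute their $i$th
elementary symmetric function $e_{j,i}$ for the coordinate $y_{j,i}$. The
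total degree of $h$ in $y_{j,1},\dots,y_{j,n_j}$ equals the degree of
$h\circ e$ in each single variable $x_{j,i}$. Indeed, the coefficients of
$x_{j,1}$ in $e_{j,1},\dots,e_{j,n_j}$ are $1$ and the elementary symmetric
functions of the other $n_j-1$ variables, and no nonzero homogeneous
polynomial vanishes at them.

Take polynomials $g^{(j)}$ of degree $d_j$ with indeterminate coefficients.
By the preceding remark, there is an $f$ supported in $\Delta$ with
\[
 f\circ e=\prod_{j,i}g^{(j)}(x_{j,i}).
\]
The Jacobian $\mathcal V$ of $e$ is, up to sign, a product of Vandermonde
determinants. It is nonzero and has degree $n_j-1$ in $x_{j,i}$. Put
$\widetilde h:=\mathcal V\cdot(h\circ e)$. Then the height of $h$ for
$\Delta$ equals the height of $\widetilde h$ for the box
$\prod_j[0,d_j]^{n_j}$.

The form $\widetilde h\,d\xx$ is the pullback of the top form $h\,d\yy$ by
a map defined over $\FF_p$. Functoriality of the Cartier isomorphism
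\cite[Theorem~7.2]{Kat70} gives
$\mathcal C(\widetilde h)=\widetilde{\mathcal C(h)}$ over $\FF_p$, and
hence over $F$ by linearity; compare \cite[Lemma~3.1]{Ren26}. Thus, if $h$
satisfies \eqref{eq:kernel} for $f$, then $\widetilde h$ satisfies
\eqref{eq:kernel} for $f\circ e$. Proposition~\ref{prop:box} gives
$\widetilde h=0$. So $h=0$, and $\HH^\circ_\lambda(f)\ne0$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:two}
and Corollary~\ref{cor:atomic}}

\subsection{The slopes below one}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each $\HH_\lambda$ is nonzero by Lemma~\ref{lem:fan} and
Proposition~\ref{prop:block}. The set $\TT_\lambda$ and the words of its
points depend only on the positions of the endpoints of $J_\lambda$ among
the points of $D^{-1}\ZZ\cap[0,1]$. Hence only finitely many polynomials
$\HH_\lambda$ occur. By Lemma~\ref{lem:nondeg}, there is a dense open set
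on which $f$ is nondegenerate and none of them vanishes.

Let $f$ be nondegenerate and let $m=1$. By \eqref{eq:C-L}, the $q$-adic
slopes below one of $L_f^*(\chi,s)^{(-1)^{n-1}}$ are the numbers
$\gamma_i/(p-1)$ with $\gamma_i<p-1$. The theorem now follows from
Proposition~\ref{prop:criterion}.
\end{proof}

Suppose that $\Cone(\Delta)=\RR_{\ge0}^r\times\RR^{n-r}$, that $f$ is
nondegenerate and that $m=1$. A face $\tau$ of this cone has the form
$\RR_{\ge0}^{r'}\times\RR^{n-r}$. Let $L_\tau$ be the $L$-function of
$f_\tau$ on $\mathbb A^{r'}\times\mathbb G_{\mathrm m}^{n-r}$, raised to
the power $(-1)^{\dim\tau-1}$. It is a polynomial whose reciprocal roots
are pure of weight $\dim\tau$; see \cite{AS89} and \cite[Section~9]{DL91}.
Inclusion and exclusion give
\begin{equation}\label{eq:faces}
 L_f^*(\chi,s)^{(-1)^{n-1}}=\prod_\tau L_\tau .
\end{equation}
The sums in \eqref{eq:vertex} split in the same way over the relative
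interiors of the faces. By induction on $\dim\tau$, the generic slopes
below one of $L_\tau$ are given by the points in the relative interior of
$\tau$. This proves \eqref{eq:Deligne}.

\subsection{Two variables}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
(1) Let $A_\tau$ be the multiset of slopes of $L_\tau$. The coefficients
of $L_\tau$ lie in $\QQ(\zeta_p)$, where complex conjugation fixes the
prime above $p$. By purity, $A_\tau$ is symmetric about $(\dim\tau)/2$.

As in \cite{Ren26}, we obtain the Hodge counterpart from an ordinary prime.
By \cite[Theorem~1.6]{Wan04}, there is a prime at which the generic Newton
polygon of every $\Delta\cap\tau$ is its Hodge polygon. Let $B_\tau$ be the
generic multiset $A_\tau$ at that prime. Then $B_\tau$ is symmetric about
$(\dim\tau)/2$, and the Hodge slopes of $\Delta\cap\tau$ are the union of
the $B_{\tau'}$ with $\tau'\subset\tau$. Comparing degrees in
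\eqref{eq:faces} for all faces gives $\#B_\tau=\#A_\tau$.

The multiset $B_\tau$ modulo $\ZZ$ is invariant under multiplication by
$p$. By induction on $\tau$, it suffices to prove this for the Hodge slopes
of $\Delta\cap\tau$. Letting $z\to1$ in \eqref{eq:Hodge} shows that their
number in a class modulo $\ZZ$ is proportional to the density of the
lattice points with weight in that class. On the cone over a facet, $w$ is
linear, so its values are equidistributed over a subgroup of
$D^{-1}\ZZ/\ZZ$. Multiplication by $p$ permutes this subgroup.

For irrational $\lambda$, put
\[
 \delta_\tau(\lambda):=\sum_{\beta\in B_\tau}\bigl(\lambda-\kappa_\lambda(\beta)\bigr)^+
 -\sum_{\alpha\in A_\tau}\bigl(\lambda-(p-1)\alpha\bigr)^+ .
\]
By \eqref{eq:Hodge}, \eqref{eq:C-L}, \eqref{eq:faces} and
Lemma~\ref{lem:staircase}(5), we have, for $m=1$,
\begin{equation}\label{eq:defect}
 G_\Delta(\lambda)-G_{f,\chi}(\lambda)=\sum_{j_1,\dots,j_n\ge0}\ \sum_\tau
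 \delta_\tau\bigl(\lambda-(p-1)(j_1+\dots+j_n)\bigr).
\end{equation}
For $\lambda<0$, parts (2) and (4) of Lemma~\ref{lem:staircase} give
$\delta_\tau(\lambda)=0$.

Let $0<\lambda<p-1$. In the matrix defining $\HH_\lambda(f)$, a row indexed
by a point of $\tau$ is supported in the columns from $\tau$ and involves
only $f_\tau$. So the Hasse determinant of $f_\tau$ for $\Delta\cap\tau$ is
a factor of $\HH_\lambda(f)$, and it is nonzero. Apply
Proposition~\ref{prop:criterion} and \eqref{eq:defect} to $f_\tau$. They
give $\sum_{\tau'\subset\tau}\delta_{\tau'}(\lambda)=0$ for every $\tau$,
and hence $\delta_\tau(\lambda)=0$.

For general $\lambda$, put $\lambda^*:=(p-1)\dim\tau-\lambda$. The
symmetries of $A_\tau$ and $B_\tau$, Lemma~\ref{lem:staircase}(5) and the
identity $u^+-(-u)^+=u$ give
\[
 \delta_\tau(\lambda)-\delta_\tau(\lambda^*)
 =(p-1)\sum_{\alpha\in A_\tau}\alpha-\sum_{\beta\in B_\tau}\kappa_\lambda(\beta).
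\]
The function $\phi_\lambda(\xi)-\xi$ has period one. The invariance of
$B_\tau$ modulo $\ZZ$ therefore gives
$\sum\kappa_\lambda(\beta)=(p-1)\sum\beta$, while symmetry gives
$\sum\beta=\sum\alpha$. Thus $\delta_\tau(\lambda)=\delta_\tau(\lambda^*)$.
Since $\dim\tau\le2$, one of $\lambda$ and $\lambda^*$ is less than $p-1$.
So $\delta_\tau$ vanishes identically. Summing over $\tau$ proves the
identities in (1) for the slopes of $f$. They determine these slopes, and
they hold on a dense open set, so the slopes are the generic ones.

(2) By \eqref{eq:defect}, $G_{f,\chi}=G_\Delta$ for $m=1$. By
Proposition~\ref{prop:bound}, this holds for every $\chi$. The numbers
$\gamma_i$ are therefore independent of $\chi$. For $\chi$ of order $p^m$,
the $q$-adic slopes of $C_f^*(\chi,s)$ are then
$p^{1-m}(\alpha_i+j_1+\dots+j_n)$ with arbitrary $j_1,\dots,j_n\ge0$.
Divide each $j_\nu$ by $p^{m-1}$ with remainder and compare with
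\eqref{eq:C-L}.

(3) Extend $w$ to a linear form on $\RR^2$. The polygon $\IHP(\Delta)$ is
the lower convex hull of the points
\[
 \Bigl(\#S,\ \sum_{P\in S}\bigl\lceil w(p\,\iota(P)-P)\bigr\rceil\Bigr),
\]
where $S\subset\MM(\Delta)$ is finite and $\iota$ permutes $S$. It lies
below the normalized Newton polygon of $C_f^*(\chi,s)$
\cite[Sections~2 and~3]{Ren17a}. Conversely, the argument for
\eqref{eq:entry} shows that the second coordinate is at least
\[
 \sum_{P\in S}\kappa_\lambda(w(P))\ge\lambda\,\#S-G_\Delta(\lambda)
 =\lambda\,\#S-G_{f,\chi}(\lambda).
\]
The supremum of the last expression over irrational $\lambda$ is the height
of the normalized Newton polygon at $\#S$. So the two polygons are equal.
\end{proof}

\subsection{Large dilations}

\begin{proof}[Proof of Corollary~\ref{cor:atomic}]
Replace $J$ by $[c,c+1/p)$. This affects neither the rational points nor
the integral. Multiplication by $p$ maps this interval bijectively onto
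$\RR/\ZZ$. For $B\ge1$, let $X_B\subset\RR/\ZZ$ be the set of points $y$
with $y,py,\dots,p^{B-1}y\in J+\ZZ$. By induction, $X_B$ is a union of at
most $B$ arcs of total length $p^{-B}$. For $\xi\in[0,c)$, we have
$b(\xi)>B$ if and only if $p\xi\in X_B$.

The weights for $d\Delta$ lie in $(dD)^{-1}\ZZ$, and each weight below one
has multiplicity $O(d^{n-1})$. Let $\xi$ run over $(dD)^{-1}\ZZ\cap[0,c)$
and let $1\le i\le b(\xi)-B$. The points $p^i\xi$ lie in $X_B$. They are
distinct modulo $\ZZ$, because $p$ is invertible modulo $dD$ and
$\xi\notin J+\ZZ$. Hence
\[
 \sum_\xi\bigl(b(\xi)-B\bigr)^+\le dDp^{-B}+B .
\]
Replacing $b$ by $\min(b,B)$ in \eqref{eq:vertex} thus changes
$N_d(\lambda)/d^n$ by $O(p^{-B}+B/d)$. The truncated sum is a Riemann sum
for a step function of $w$, and $\Vol(\xi\Delta)=\xi^n\Vol(\Delta)$. Letting
$d\to\infty$ and then $B\to\infty$ proves the limit formula.

Let $\varepsilon:=|c_\lambda-c_{\lambda'}|$. For $B\ge0$, the sets
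$\{b_\lambda>B\}$ and $\{b_{\lambda'}>B\}$ differ by a set of measure at
most $\min\bigl((2B+1)\varepsilon,2p^{-B}\bigr)$. Summing over $B$ gives
$|\Phi(\lambda)-\Phi(\lambda')|=O(\varepsilon^{1/2})$. The rational numbers
with denominator at most $B$ cut $(0,p-1)$ into $O(B^2)$ open intervals. On
each of them, $\lfloor j\lambda\rfloor$ is constant for all $j\le B$, so
$c_\lambda$ varies by $O(Bp^{-B})$. The total mass of these intervals for
$d\Phi$ is therefore $O(B^{5/2}p^{-B/2})$, which tends to zero.
\end{proof}

\section{Examples for small and large primes}

We start with an example in characteristic two.

\begin{example}
Let $p=2$, and let $f$ be a generic polynomial of degree $7$ on
$\mathbb A^2$. Here $0<c_\lambda<1/2$. The points with positive coordinates
and weight less than $1/2$ are $(1,1)$, of weight $2/7$, and $(1,2)$ and
$(2,1)$, of weight $3/7$.

If $c_\lambda>2/7$, the orbit $2/7\mapsto4/7\mapsto1/7$ gives
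$\omega(2/7)=(2,1)$. If $c_\lambda>3/7$, the orbit
$3/7\mapsto6/7\mapsto5/7\mapsto3/7$ gives $\omega(3/7)=(3,3)$. The number
$c_\lambda$ tends to $1/3$ as $\lambda$ decreases to $1/2$, and to $1/2$ as
$\lambda$ increases to $1$. We obtain the vertices $(2,1)$ and $(8,5)$. By
symmetry, the $36$ slopes of the Artin--Schreier surface $z^2+z=f$ are
\[
 \frac12,\quad\frac23,\quad1,\quad\frac43\quad\text{and}\quad\frac32,
\]
with multiplicities $2$, $6$, $20$, $6$ and $2$.
\end{example}

When $p>D$, the return times are at most two. This gives an exact form of
the slope estimate in \cite[Theorem~1.1]{Ren26} for tiled polytopes. For
$\beta\in D^{-1}\ZZ\cap[0,1)$, let $W(\beta)$ be the number of lattice
points of weight $\beta$. Define $\beta'\in D^{-1}\ZZ\cap[0,1)$ by
$p\beta'\equiv\beta\pmod\ZZ$. Put $W'(\beta):=W(\beta')$ if $\beta'<\beta$,
and $W'(\beta):=0$ otherwise.

\begin{proposition}\label{prop:large}
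Let $\Delta$ be tiled and let $p>D$. The generic slopes below one are
obtained by replacing the $W(\beta)$ copies of each Hodge slope $\beta<1$ by
\[
 W'(\beta)\text{ copies of }\frac{\lfloor(p-1)\beta\rfloor}{p-1}
 \quad\text{and}\quad
 W(\beta)-W'(\beta)\text{ copies of }\frac{\lceil(p-1)\beta\rceil}{p-1}.
\]
In particular, $|\alpha_i-\beta_i|<1/(p-1)$ whenever $\beta_i<1$.
\end{proposition}

\begin{proof}
Let $k=\lfloor\lambda\rfloor$ with $0\le k\le p-2$. The interval
$\bigl(\frac k{p-1},\frac{k+1}{p-1}\bigr)$ contains $J$ and is longer than
$J$ by $\frac1{p(p-1)}$. It contains at most one point of $D^{-1}\ZZ$. Such
a point is at distance at least $\frac1{D(p-1)}$ from both endpoints, so it
lies in $J$. It is not fixed by multiplication by $p$ modulo $\ZZ$. For any
polytope with $D<p$, it follows that
\begin{equation}\label{eq:large}
 \sum_{P\in\TT_\lambda}b_\lambda(P)
 =\sum_{(p-1)\beta\le k}W(\beta)+\sum_{k<(p-1)\beta<k+1}W'(\beta).
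\end{equation}
The right side counts the proposed slopes that are less than
$\lambda/(p-1)$. By Theorem~\ref{thm:main}, it only remains to check that
$W'(\beta)\le W(\beta)$.

In the open orthant of a block, the number of points of weight $\beta>0$ is
\[
 \sum_I\ \prod_{j\in I}\binom{d_j\beta-1}{n_j-1}
 \prod_{j\notin I}\binom{\lceil d_j\beta\rceil-1}{n_j},
\]
where $I$ runs over the nonempty subsets of $\{j:d_j\beta\in\ZZ\}$. This
number is nondecreasing among fractions $\beta$ with a given denominator.
Since $\beta$ and $\beta'$ have the same denominator, summing over the cones
of $\Sigma$ completes the proof.
\end{proof}

The last example shows that the hypothesis on $\Delta$ in
Theorem~\ref{thm:main} cannot simply be dropped.

\begin{example}\label{ex:fail}
Let $\Delta=\conv\{0,3e_1,7e_2\}$ and $p=41$, so that $D=21$. There is one
lattice point of weight $10/21$ and none of weight $11/21$. Since
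$41\cdot10\equiv11\pmod{21}$, we have $W'(11/21)=1$ and $W(11/21)=0$. Also
\[
 20<40\cdot\frac{11}{21}<21<22<40\cdot\frac{12}{21}.
\]
The sum \eqref{eq:large} therefore decreases by one when $k$ passes from
$20$ to $21$. It cannot count the slopes below $\lambda/(p-1)$ for all
$\lambda$.
\end{example}

\end{document}
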